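\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Orbit depth and Melnikov functions]{A short proof of the orbit depth bound for the first nonzero Melnikov function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider polynomial deformations of a foliation $dF=0$ of $\C^2$ and their holonomy along a loop $\gamma$ in a fiber of $F$. Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera bounded the length of the first nonzero Melnikov function, as an iterated integral, by the torsion-free orbit depth of $\gamma$. They also showed that the bound is attained in depths one and two.

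We give a short proof of their theorem, based on Richardson extrapolation in the fundamental group and on Cramer's rule. We also show by an example that two points in the wording of the theorem have to be corrected.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $F\in\C[x,y]$ be nonconstant and let $\eta_i$ be polynomial one-forms. This paper concerns the deformation
\begin{equation}\label{def}
dF+\eta=0,\qquad \eta=\sum_{i\ge1}\epsilon^i\eta_i .
\end{equation}
Take a continuous family of homotopically nontrivial loops $\gamma(t)\subset F^{-1}(t)$, based on a transversal with coordinate $t=F$. Unless it is the identity, the holonomy of \eqref{def} along $\gamma$ has the form
$$
P_\gamma(t)=t+\epsilon^\mu M_\mu(t)+O(\epsilon^{\mu+1}),\qquad M_\mu\not\equiv0 .
$$
The coefficient $M_\mu$ is the \emph{first nonzero Melnikov function}. Its zeros govern the limit cycles born from the family $\gamma(t)$. Its \emph{length} $\ell(M_\mu)$ is the least $\ell$ such that $M_\mu$ is a combination, with coefficients rational in $t$, of iterated integrals $\int_{\gamma(t)}\omega_1\cdots\omega_m$ of polynomial forms with $1\le m\le\ell$.

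Under the condition of Fran\c coise \cite{F}, the function $M_\mu$ is an abelian integral, that is, it has length one. Gavrilov and Iliev \cite{GI} reached the same conclusion from a condition on the monodromy of $\gamma$. Gavrilov \cite{G} proved that $\ell(M_\mu)\le\mu$ always holds. Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera \cite[Theorem 1.7]{MNOP} then obtained a bound which is the same for all deformations. It is studied further in \cite{MNOP2,MNOP3,MNOP4}, and it can be infinite \cite{MNOP2}.

We know of no proof of this theorem besides the one in \cite{MNOP} and the variant sketched in Section 7 of that paper. Our aim is to give a simpler one.

\subsection{The orbit of a loop}
Let $\Sigma$ be a finite set containing the critical values of $F$, such that $F$ is a locally trivial fibration on $X=\C^2\setminus F^{-1}(\Sigma)$. For instance, $\Sigma$ can be the set of atypical values. Except in Corollary~\ref{cor}, we assume that the fibers in $X$ are connected.

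A based loop in a fiber can be \emph{transported}, up to homotopy, along any path in $X$ starting at its base point. If the path $\alpha$ lies in the fiber, transport is the map $\sigma\mapsto\alpha^{-1}\sigma\alpha$.

Fix $t_0\notin\Sigma$ and write $\gamma=\gamma(t_0)\in\pi_1=\pi_1(F^{-1}(t_0),p_0)$. The \emph{orbit} $\OO\lhd\pi_1$ is the subgroup generated by the transports of $\gamma$ along closed paths. Its transport $\OO_p$ to a point $p\in X$ does not depend on the path. We call the elements of the groups $\OO_p$ \emph{orbit loops}. Put
$$
K=[\OO,\pi_1],\qquad L_1=\pi_1,\quad L_{j+1}=[L_j,\pi_1],\qquad
\Gamma_j=\frac{(\OO\cap L_j)L_{j+1}}{(K\cap L_j)L_{j+1}} .
$$
We use the same letters at other base points. The group $\pi_1$ is free of finite rank, so each $\Gamma_j$ is a finitely generated abelian group.

\subsection{Main results}
\begin{definition}\label{depth}
The \emph{orbit depth} $\kappa$ and the \emph{torsion-free orbit depth} $k$ are
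$$
\kappa=\inf\{j\ge1\mid \OO\cap L_{j+1}\subset K\},\qquad
k=\sup\{j\ge1\mid \Gamma_j\text{ is infinite}\}.
$$
\end{definition}

Clearly $k\le\kappa$. As $\gamma\ne1$, there is $j$ with $\gamma\in L_j\setminus L_{j+1}$. Then $\OO\subset L_j$ and $K\subset L_{j+1}$, so $\Gamma_j$ is a nonzero subgroup of the free abelian group $L_j/L_{j+1}$. Thus $k\ge j\geq 1$.

\begin{theorem}[cf.\ {\cite[Theorem 1.7]{MNOP}}]\label{main}\hfill
\begin{enumerate}
\item[(i)] For every deformation \eqref{def} with $P_\gamma\neq\id$ one has $M_\mu(t)=I(\gamma(t))/q(t)$. Here $q$ is a polynomial with all its zeros in $\Sigma$, and $I$ is a linear combination of iterated integrals of polynomial forms of length at most $k$, which is base point independent on all orbit loops. In particular, $\ell(M_\mu)\le k\le\kappa$.
\item[(ii)] If $k\le2$, in particular if $\kappa\le2$, then $\ell(M_\mu)=k$ for some deformation.
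\item[(ii')] If $\Gamma_2$ is infinite, then $\ell(M_\mu)=2$ for some deformation.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If the typical fiber is disconnected, write $F=g(H)$, where $g\in\C[s]$ and $H\in\C[x,y]$ has connected typical fibers. Then Theorem~\ref{main} holds with coefficients rational in $s=g^{-1}(t)$, whose poles lie in $g^{-1}(\Sigma)$.
\end{corollary}

\begin{remark}\label{wording}
The statement differs from the arXiv text of \cite{MNOP} at two points. In both, we state the hypothesis that the proof given there uses. Example~\ref{ex} shows that both literal statements are false.
\begin{enumerate}
\item[(a)] Definition 1.6 of \cite{MNOP} takes, in place of $k$, the least $k_0\ge1$ such that $\Gamma_{k_0+1}$ is finite. Proposition 3.1 and Section 4 there take for granted that all later $\Gamma_j$ are then finite too, which means that $k_0=k$. This equality is automatic when $\kappa\le2$.
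\item[(b)] Part (ii') is stated in \cite{MNOP} for $\kappa>1$. Its proof needs an element of $\OO\cap L_2$ that is nonzero in $(L_2/KL_3)\otimes\C$. Such an element exists exactly when $\Gamma_2$ is infinite, that is, when $k_0>1$.
\end{enumerate}
\end{remark}

\section{Outline of the proof of Theorem~\ref{main}}

The function $M_\mu$ extends to an additive function $M$ on the orbit, which vanishes on $\OO\cap L_{k+1}$. This is known from \cite{GI,G,MNOP}, and we reprove it in Section~\ref{sec:basic}. As in \cite{MNOP}, we then want to write $M$ as a linear function of the logarithm of the truncated Chen series. We do so in three steps.

First, $M$ respects every rational linear relation between the logarithms of orbit loops (Lemma~\ref{key}). This could be deduced from Mal'cev's theory \cite{Ma}. We prove it directly, by applying the substitution $h(n)\mapsto h(2n)h(n)^{-2^j}$ to a sequence of loops. The device is Richardson extrapolation, in a multiplicative form similar to that of Suzuki and Yoshida \cite{S,Y}. Polynomial sequences of this kind go back to Lazard \cite{L}.

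Second, the resulting formula holds at every base point. Indeed, the error made by moving the base point along a path is itself an iterated integral, and it vanishes on closed paths. These two steps replace Sections 4 and 5 of \cite{MNOP}, on which both proofs there depend. They need no Lie algebra, no Baker--Campbell--Hausdorff formula and no decomposition of $\OO/K$.

Third, Cramer's rule shows that the coefficients are rational. This is the determinant argument of \cite{GI}, see also \cite[Section 7]{MNOP}. We keep the base point on a line and treat one typical value at a time. In this way we need neither vector bundles nor forms giving a cohomology basis on all fibers at once.

\section{Iterated integrals and the first nonzero Melnikov function}\label{sec:basic}

\subsection{Classical facts}
A form or a vector field is \emph{regular} if its coefficients are rational functions without poles in $X$. From now on, an \emph{iterated integral} is a finite $\C$-linear combination of the functions
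$$
\alpha\longmapsto\int_\alpha\omega_1\cdots\omega_m=\int_{0\le s_1\le\dots\le s_m\le1}\alpha^*\omega_1(s_1)\cdots\alpha^*\omega_m(s_m),\qquad m\ge1,
$$
where the $\omega_i$ are regular forms and $\alpha$ is a path in a fiber. It is invariant under homotopies with fixed ends. When a loop is transported, the value of the integral is a holomorphic function of the base point. By the shuffle product formula \cite{C}, the product of iterated integrals of lengths $m$ and $m'$ is an iterated integral of length $m+m'$.

Fix $\ell\ge1$ and polynomial forms $\omega_1,\dots,\omega_\nu$. Let $A$ be the algebra of polynomials in noncommuting variables $X_1,\dots,X_\nu$ over $\C$, truncated above degree $\ell$. The \emph{Chen series}
$$
C(\alpha)=1+\sum_{m=1}^{\ell}\ \sum_{i_1,\dots,i_m}\Big(\int_\alpha\omega_{i_1}\cdots\omega_{i_m}\Big)X_{i_1}\cdots X_{i_m}\in A
$$
satisfies $C(\alpha\beta)=C(\alpha)C(\beta)$, see \cite{C}. By the shuffle product formula, the coefficients of $\log C$ are iterated integrals of polynomial forms of length at most $\ell$.

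Let $J$ be the augmentation ideal of the group algebra $\Q\pi_1$, and put $B=\Q\pi_1/J^{\ell+1}$. Then $C$ induces a homomorphism of algebras $B\otimes\C\to A$. Each $\sigma\in\pi_1$ has a logarithm $\log\sigma\in B$, given by a finite series in $\sigma-1$. We use three classical theorems.

\begin{enumerate}
\item[(A)] (Grothendieck \cite{Gr}.) The classes of polynomial forms span $H^1(F^{-1}(t),\C)$ for each $t\notin\Sigma$.
\item[(B)] (Magnus \cite[Chapter 5]{MKS}.) The kernel of $\pi_1\to B^\times$ is $L_{\ell+1}$.
\item[(C)] (Chen \cite{C}.) If the $\omega_i$ give a basis of $H^1$ of the fiber, then $B\otimes\C\to A$ is an isomorphism for every $\ell$. In particular, the functions $1$ and $\int\omega_{i_1}\cdots\omega_{i_m}$, $m\ge1$, are linearly independent on $\pi_1$.
\end{enumerate}
In our setting (C) is immediate. The map is onto because it is onto modulo terms of degree two. Moreover $\dim_\Q B\le\dim_\C A$, since $B$ is spanned by the products of at most $\ell$ factors $\delta_i-1$, where $\delta_1,\dots,\delta_\nu$ generate $\pi_1$.

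\subsection{Holonomy along orbit loops}
For germs $P=t+\epsilon^ia(t)+\cdots$ and $\tilde P=t+\epsilon^jb(t)+\cdots$ with $i,j\ge1$, Taylor's formula gives
\begin{equation}\label{comm}
[P,\tilde P]=t\pm\epsilon^{i+j}W(a,b)+O(\epsilon^{i+j+1}),\qquad W(a,b)=ab'-a'b .
\end{equation}
The sign depends only on the convention for commutators.

We call an iterated integral $M$, of any length, \emph{$\ell$-admissible} if it vanishes on $\OO_p\cap L_{\ell+1}$ for every $p\in X$, and
\begin{equation}\label{add}
M(\sigma\sigma')=M(\sigma)+M(\sigma'),\qquad M(\alpha^{-1}\sigma\alpha)=M(\sigma)
\end{equation}
for all $\sigma,\sigma'\in\OO_p$ and all paths $\alpha$ in the fiber starting at $p$.

\begin{proposition}\label{mel}
Suppose that $P_\gamma\equiv\id\pmod{\epsilon^\mu}$, and let $\ell=\min(k,\mu)$. There is an $\ell$-admissible iterated integral $M$ such that
$$
P_\sigma(t)=t+\epsilon^\mu M(\sigma(t))+O(\epsilon^{\mu+1})
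$$
for every orbit loop $\sigma$.
\end{proposition}

\begin{proof}
By the Nullstellensatz there is a regular vector field $v$ with $dF(v)=1$. Let $\phi_u$ be its local flow, and use its trajectories as transversals. Write the lift of a loop $\sigma\subset F^{-1}(t)$ to a leaf of \eqref{def} as $\phi_{u(s)}(\sigma(s))$, with $u(0)=0$. Then $P_\sigma(t)=t+u(1)$. Along $\sigma$, equation \eqref{def} becomes
$$
du=-\sum_{j\ge0}\frac{u^j}{j!}\,\mathcal L_v^{\,j}\Big(\frac{\eta}{1+\eta(v)}\Big),
$$
where $\mathcal L_v$ is the Lie derivative. Substitute $u=\sum_{i\ge1}\epsilon^iu_i$. Each $du_i$ is a finite sum of regular forms multiplied by monomials in $u_1,\dots,u_{i-1}$. By induction, each $u_i$ is an iterated integral, starting with $u_1=-\int\eta_1$. Put $M=u_\mu$.

The germs congruent to $\id$ modulo $\epsilon^\mu$ form a group, on which the coefficient of $\epsilon^\mu$ is additive. By \eqref{comm}, the group and the coefficient are preserved under conjugation by any germ $t+O(\epsilon)$. A change of transversal, or a move of the base point within the fiber, is such a conjugation. Hence $u_1,\dots,u_{\mu-1}$ vanish on the transports of $\gamma$ to all points near $p_0$. By analytic continuation they vanish on all transports of $\gamma$. These generate the groups $\OO_p$, so we obtain the formula for $P_\sigma$ and \eqref{add}.

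By \eqref{comm} again, $M$ vanishes on $\OO_p\cap L_{\mu+1}$. If $j>k$, every element of $\OO_p\cap L_j$ has a positive power in $K(\OO_p\cap L_{j+1})$. Since $M$ vanishes on $K$, descending induction on $j$ shows that it vanishes on $\OO_p\cap L_{\ell+1}$.
\end{proof}

\section{Reduction of the length on a fixed fiber}

In this section and the next, $M$ is any $\ell$-admissible iterated integral.

\begin{lemma}\label{key}
Let $\sigma_i\in\OO_p$ and $c_i\in\Q$. If $\sum c_i\log\sigma_i=0$ in $B$, then $\sum c_iM(\sigma_i)=0$.
\end{lemma}

\begin{proof}
We may assume that $c_i\in\Z$. For $n\in\Z$, define elements of $\OO_p$ by
$$
h_2(n)=\prod_i\sigma_i^{c_in},\qquad h_{j+1}(n)=h_j(2n)\,h_j(n)^{-2^j}.
$$
By additivity,
\begin{equation}\label{rich}
M(h_{\ell+1}(n))=n\prod_{j=2}^{\ell}(2-2^j)\cdot\sum_ic_iM(\sigma_i).
\end{equation}
The polynomials $1+a_1n+\dots+a_\ell n^\ell\in B[n]$ with $a_i\in J^i/J^{\ell+1}$ form a group, which is stable under $n\mapsto2n$. It contains $\sigma^{cn}=\exp(nc\log\sigma)$, so the image of each $h_j(n)$ in $B$ is given by such a polynomial.

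The hypothesis says that $h_2(n)=1+O(n^2)$. If $h_j(n)=1+an^j+O(n^{j+1})$, then
$$
h_{j+1}(n)=(1+2^jan^j)(1-2^jan^j)+O(n^{j+1})=1+O(n^{j+1}).
$$
As the degrees are at most $\ell$, it follows that $h_{\ell+1}(n)=1$ in $B$. By (B), the loop $h_{\ell+1}(1)$ lies in $\OO_p\cap L_{\ell+1}$. So \eqref{rich} vanishes for $n=1$.
\end{proof}

Call $\sigma_1,\dots,\sigma_r\in\OO_p$ a \emph{basic system} if their logarithms form a basis of the $\Q$-span of $\log\OO_p$ in $B$. For $\sigma\in\OO_p$, write $\log\sigma=\sum c_i\log\sigma_i$. Applying $C$ and Lemma~\ref{key}, we get
\begin{equation}\label{lin}
\log C(\sigma)=\sum c_i\log C(\sigma_i),\qquad M(\sigma)=\sum c_iM(\sigma_i).
\end{equation}

\begin{lemma}\label{base}
Suppose that the $\omega_i$ give a basis of $H^1(F^{-1}(t))$, and let $\lambda\in A^*$. If $M=\lambda\circ\log C$ on $\OO_p$ for one point $p\in F^{-1}(t)$, then this holds for all points of $F^{-1}(t)$.
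\end{lemma}

\begin{proof}
Fix $\sigma\in\OO_p$. For a path $\alpha$ in the fiber starting at $p$, consider
$$
\lambda\big(\log C(\alpha^{-1}\sigma\alpha)\big)-M(\alpha^{-1}\sigma\alpha)
=\lambda\big(C(\alpha)^{-1}\log C(\sigma)\,C(\alpha)\big)-M(\sigma).
$$
The right side is a polynomial in the coefficients of $C(\alpha)$. By the shuffle product formula, it is a combination of $1$ and the integrals $\int_\alpha\omega_{i_1}\cdots\omega_{i_m}$ with constant coefficients. The left side vanishes for all closed $\alpha$, so these coefficients are zero by (C). Hence both sides vanish for every $\alpha$.
\end{proof}

\section{Dependence on $t$ and proof of Theorem~\ref{main}(i)}

After a linear change of coordinates, $F$ is monic in $y$ of degree $d=\deg F$. We take base points on the line $x=0$, and put
$$
p(z)=(0,z),\qquad f(z)=F(0,z),\qquad U=\C\setminus f^{-1}(\Sigma).
$$
Transport of a loop $\sigma$ along this line gives a multivalued family $\sigma(z)$, $z\in U$. A multivalued function on $U$ has \emph{moderate growth} if, in small sectors at each puncture, each branch is $O(|w|^{-N})$ for some $N$. Here $w=z-z_*$ at a finite puncture $z_*$, and $w=1/z$ at infinity.

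The next estimate is due to Gavrilov \cite[Section 3.2]{G}. We include a variant of his proof that suits our base points.

\begin{lemma}\label{growth}
For every iterated integral $I$, the function $I(\sigma(z))$ has moderate growth.
\end{lemma}

\begin{proof}
A regular form is a polynomial form divided by a polynomial in $F$, and $|\int_\sigma\omega_1\cdots\omega_m|\le\prod\int_\sigma|\omega_i|$. So it suffices to represent $\sigma(z)$, in a small sector, by loops whose Euclidean length is bounded by a power of $1/|w|$.

The branch points of the projection $x:F^{-1}(f(z))\to\C$ are roots of a discriminant, which is a nonzero polynomial in $x$ and $z$. Hence they lie in a disc $|x|<|w|^{-N}$. The part $G_z$ of the fiber over the closed disc is a deformation retract of the fiber, and contains $p(z)$. Its diameter is bounded by a power of $1/|w|$, since $F$ is monic in $y$.

By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, the sector splits into finitely many connected semialgebraic pieces, over each of which the semialgebraic family $(G_z,p(z))$ is semialgebraically trivial. Over each piece, $\sigma(z)$ is therefore represented by a semialgebraic family of loops in $G_z$. In such a family, each real coordinate has a bounded number of intervals of monotonicity. So the length of the loops is $O(\operatorname{diam}G_z)$.
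\end{proof}

\begin{proposition}\label{local}
Let $t_1\notin\Sigma$. There are iterated integrals $I_j$ of polynomial forms, of length at most $\ell$, and rational functions $b_j$ without a pole at $t_1$, such that
\begin{equation}\label{formula}
M=\sum_j b_j(t)I_j\quad\text{on orbit loops}.
\end{equation}
If $M$ vanishes on the orbit loops in $F^{-1}(t_1)$, then all $b_j(t_1)=0$.
\end{proposition}

\begin{proof}
By (A), choose the $\omega_i$ to give a basis of $H^1(F^{-1}(t))$ for $t=t_1$, and hence for $t$ near $t_1$. Take $z_1\in f^{-1}(t_1)$ and a basic system $\sigma_1,\dots,\sigma_r$ at $p(z_1)$. By (C), the elements $\log C(\sigma_i)$ are linearly independent over $\C$. Choose $\lambda_j\in A^*$ with $\lambda_j(\log C(\sigma_i))=\delta_{ij}$, and put $I_j=\lambda_j\circ\log C$. Consider the square matrix and the column
$$
Q(z)=\big(I_j(\sigma_i(z))\big)_{i,j},\qquad m(z)=\big(M(\sigma_i(z))\big)_i .
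$$
The matrix $Q(z_1)$ is the identity.

Transport is an isomorphism of groups, so the $\sigma_i(z)$ always form a basic system. By \eqref{lin}, continuation along a closed path in $U$ multiplies $(Q\,|\,m)$ on the left by a constant invertible matrix. All maximal minors are therefore multiplied by the same constant. After division by one suitable product $\prod_{z_*}(z-z_*)^{e(z_*)}$ over the finite punctures, they become single-valued. They are then rational by Lemma~\ref{growth}. By Cramer's rule, $R(z)=Q(z)^{-1}m(z)$ is rational.

By \eqref{lin} again, a vector $b\in\C^r$ solves $Q(z)b=m(z)$ exactly when $M=\sum b_jI_j$ on $\OO_{p(z)}$. Let $t$ be near $t_1$. By Lemma~\ref{base}, this system has the same solutions for all roots $z$ of $f(z)=t$. For a root near $z_1$ it has exactly one solution $b(t)$. Thus $R(z)=b(t)$ for all $d$ roots, counted with multiplicity, and
$$
b(t)=\frac1d\sum_{f(z)=t}R(z).
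$$
This is a symmetric rational function of the roots, so it is rational in $t$. As $t\to t_1$, it tends to $R(z_1)=(M(\sigma_i))_i$, which gives the assertions about $t_1$. Finally, \eqref{formula} holds for $t$ near $t_1$, and extends to all orbit loops by analytic continuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Take $M$ and $\ell\le k$ from Proposition~\ref{mel}. Consider the polynomials $q$ such that $q(t)M$ agrees on all orbit loops with an iterated integral $I$ of polynomial forms of length at most $\ell$. They form an ideal of $\C[t]$, because $t\int\omega_1\cdots\omega_m=\int(F\omega_1)\,\omega_2\cdots\omega_m$.

By Proposition~\ref{local}, no $t_1\notin\Sigma$ is a common zero of this ideal. So its generator $q$ has all its zeros in $\Sigma$. The corresponding $I$ is base point independent on orbit loops by \eqref{add}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor} assuming Theorem~\ref{main}]
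The fibrations defined on $X$ by $F$ and by $H$ have the same orbit loops. Equation \eqref{def} reads $dH+\eta/g'(H)=0$. The forms $\eta_i/g'(H)$ are regular, which is all that the proof of (i) uses. The change of coordinate $t=g(s)$ multiplies the Melnikov function by $g'(s)$. For (ii) and (ii'), multiply the deformation of $dH=0$ by $g'(H)$.
\end{proof}

\section{Proof of Theorem~\ref{main}(ii) and (ii')}

If $k=1$, then $\gamma\notin L_2$, by the observation following Definition~\ref{depth}. By (A), there is a polynomial form $\omega$ with $\int_\gamma\omega\ne0$. For the deformation $dF+\epsilon\omega=0$, the function $M_1=-\int_\gamma\omega$ is nonzero and has length one.

If $k=2$, then $\Gamma_2$ is infinite, so it remains to prove (ii'). We use the deformation of \cite[Section 8]{MNOP}, and compute with Wronskians as in \cite{MNOP2}.

Let $V=H_1(F^{-1}(t_0),\C)$, and let $V_0\subset V$ be spanned by the classes of $\OO$. The map $[\alpha,\beta]\mapsto\alpha\wedge\beta$ identifies $(L_2/L_3)\otimes\C$ with $\bigwedge^2V$, and the image of $K$ spans $V_0\wedge V$. As $\Gamma_2$ is infinite, some $\delta=\prod[\alpha_i,\beta_i]\in\OO$ has nonzero image in $\bigwedge^2(V/V_0)$. By (A), there are polynomial forms $\theta_1,\theta_2$ whose periods vanish on $V_0$, such that
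$$
D=\sum_i\Big(\int_{\alpha_i}\theta_1\int_{\beta_i}\theta_2-\int_{\alpha_i}\theta_2\int_{\beta_i}\theta_1\Big)\ne0 .
$$

We can arrange that $\int_{\gamma(t)}\theta\equiv0$ for $\theta=\theta_1,\theta_2$. Indeed, $\int\theta$ is $1$-admissible. Proposition~\ref{local} gives $\int\theta=\sum b_j(t)\int\tilde\omega_j$ on orbit loops, with polynomial forms $\tilde\omega_j$ and $b_j(t_0)=0$. Let $q$ be a common denominator of the $b_j$ with $q(t_0)=1$, and replace $\theta$ by $q(F)\big(\theta-\sum b_j(F)\tilde\omega_j\big)$. This does not change $\theta$ on $F^{-1}(t_0)$.

Now consider
$$
dF+\epsilon\omega=0,\qquad \omega=\theta_1+c\,(F-t_0)\theta_2,\quad c\in\C .
$$
Then $P_\gamma\equiv\id\pmod{\epsilon^2}$, so Proposition~\ref{mel} applies with $\mu=2$. By \eqref{comm},
$$
M(\delta(t))=\pm\sum_iW\Big(\int_{\alpha_i(t)}\omega,\int_{\beta_i(t)}\omega\Big).
$$
At $t=t_0$ this is an affine function of $c$ with slope $\pm D$. Choose $c$ so that it is nonzero.

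Suppose that $M(\gamma(t))$ were zero, or an abelian integral along $\gamma(t)$ with rational coefficients. By analytic continuation and additivity, the same formula would hold along $\delta(t)$. It would give $M(\delta(t))\equiv0$, because $\delta\in L_2$. Hence $M_2$ is the first nonzero Melnikov function, and $\ell(M_2)>1$. The proof of (i) gives $\ell(M_2)\le\min(k,2)$, so $\ell(M_2)=2$. \qed

\section{An example}

\begin{example}\label{ex}\emph{A double commutator.}

Let $F=y^2-x^5$. By quasi-homogeneity, the periods of the forms $x^{j-1}y\,dx$, $1\le j\le4$, are constant multiples of $t^{1/2+j/5}$. These forms give a basis of the cohomology of the fiber, and every abelian integral, along any cycle, is a $\C(t)$-combination of these four powers.

Put $\omega=(1+x)y\,dx$. Choose loops $\alpha,\beta$ such that
$$
\int_\alpha\omega=a_1t^{7/10}+a_2t^{9/10},\qquad \int_\beta\omega=b_1t^{7/10}+b_2t^{9/10},
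$$
with $a_2\ne0$ and $a_1b_2\ne a_2b_1$. Let $\gamma=[\alpha,[\alpha,\beta]]$. For the deformation $dF+\epsilon\omega=0$, two applications of \eqref{comm} give $\mu=3$ and
$$
M_3(t)=\pm\tfrac1{50}(a_1b_2-a_2b_1)\big(a_1t^{3/10}+3a_2t^{1/2}\big).
$$

Here $\OO\subset L_3$. So $\Gamma_2$ is trivial, and the number $k_0$ of Remark~\ref{wording} equals $1$. Yet $M_3$ is not an abelian integral, because of the term $t^{1/2}$. Thus $k$ cannot be replaced by $k_0$ in Theorem~\ref{main}(i).

Also $\gamma\notin K$, since $M_3\not\equiv0$, and therefore $\kappa>1$. But all iterated integrals of length at most two vanish along $\gamma\in L_3$, so no deformation has $\ell(M_\mu)=2$. Thus the hypothesis of Theorem~\ref{main}(ii') cannot be replaced by $\kappa>1$.
\end{example}

\end{document}
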